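\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zz}{\bm{z}}

\title[Square permutations via unimodal tours]{A short proof that square permutations are typically rectangular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Borga and Slivken that a uniform square permutation converges, as a permuton, to a random rectangle. It rests on one observation: a permutation is square exactly when its points can be arranged in a cycle along which both coordinates are unimodal. A random unimodal sequence is close to a triangle wave, and two triangle waves with a phase shift trace a rectangle. The proof needs no prior enumeration, no decoding algorithm and no moderate deviation estimates. We also derive the Brownian fluctuations and the local limit from the same construction.
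\end{abstract}

\maketitle

\section{Introduction}

\subsection{Square permutations}
Draw a permutation $\sigma$ of size $n$ as the set of points $(i,\sigma(i))$. A point is a \emph{record} if one of the four open quadrants around it contains no point of $\sigma$, that is, if it is a left-to-right or right-to-left minimum or maximum. The permutation is \emph{square} if all its points are records. We write $Sq(n)$ for the set of square permutations of size $n$.

Mansour and Severini \cite{MS} counted these permutations by the kernel method. Other derivations are due to Duchi and Poulalhon \cite{DP} and to Albert, Linton, Ru\v{s}kuc, Vatter and Waton \cite{ALRVW}. Duchi \cite{Duchi} encoded square permutations by marked words and proved, by means of a decoding algorithm, that the encoding is injective.

\subsection{Limiting shape of random square permutations}
The shape of a large permutation is described by a \emph{permuton}, a probability measure on $[0,1]^2$ with uniform marginals; see \cite{HKMRS} and the survey \cite{BFW}. Borga and Slivken \cite[Theorem 4.4]{BS} proved that a uniform element of $Sq(n)$ converges to a random permuton. It is carried by the rectangle with vertices $(0,\zz)$, $(\zz,0)$, $(1,1-\zz)$, $(1-\zz,1)$, where $\zz$ is uniform on $(0,1)$.

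The only proof we know is the original one, which also appears in \cite{Thesis} and underlies \cite{BDS}. It labels rows and columns by record types and restricts to label sequences satisfying a family of moderate deviation bounds, the Petrov conditions. For those sequences it builds a permutation from four matchings and checks that the result is square and has the prescribed labels. To see that almost all square permutations arise in this way, it quotes either the enumeration of \cite{MS} or the injectivity theorem of \cite{Duchi}. Finally, it estimates the mass that each matching gives to an arbitrary box.

\subsection{Main tool: unimodal tours}
We replace the four matchings by a single cycle. A \emph{tour} of a permutation is a cyclic ordering of its points in which each coordinate goes up once and down once. Lemma~\ref{lem:tour} says that a permutation has a tour if and only if it is square. So \emph{every} pair of unimodal sequences, matched with \emph{any} cyclic shift, gives a square permutation, and all square permutations are obtained. This removes both the regularity conditions and the need for an enumeration. The limit permuton is then the image of Lebesgue measure under one Lipschitz curve, so there are no masses to estimate side by side. The only probabilistic inequality needed is Doob's.

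Several ingredients come from earlier work. The parameters of a tour are, up to conventions, the labels and the anchor of \cite{Duchi,BS}. The plan of comparing with independent labels is that of \cite{BS}, and so is the idea of keeping opposite sides apart \cite[Lemma 3.7]{BS}. The existence of a tour is implicit in the drawings on convex polygons of \cite{ALRVW}. Valtr \cite{Valtr} splits the coordinates of a convex polygon into rising and falling chains. Closed walks that may cross themselves are used to count and sample convex polyominoes by Buchin, Chiu, Felsner, Rote and Schulz \cite{BCFRS}, with a code close to that of \cite{HLM}. There the crossing walks must be rejected, whereas here they still give objects of the class. We have not found Lemma~\ref{lem:tour} in the literature.

\subsection{Main results: the permuton limit, fluctuations and the local limit}
Sections~\ref{sect:tours}--\ref{sect:global} contain the whole proof of the permuton limit (Theorem~\ref{thm:main}). It gives an error of order $n^{-1/2}$, to be compared with $n^{-0.4}$ in \cite[Lemma 4.3]{BS}.

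The last two sections are not needed for that theorem. They recover the other two limit theorems of \cite{BS}: the Brownian fluctuations about the rectangle in Section~\ref{sect:fluct}, under a weaker hypothesis, and the quenched and annealed local limits in Section~\ref{sect:local}.

\subsection*{Notation}
Throughout, $n\ge3$, $[n]=\{1,\dots,n\}$, $\Z_n=\Z/n\Z$, and distances in the plane are taken in the sup norm. The leftmost, lowest, rightmost and highest points of a permutation are its \emph{corners} $W$, $S$, $E$ and $N$. As in \cite{BS}, bold letters indicate random objects.

\section{Tours of square permutations}\label{sect:tours}

A bijection $\Z_n\to[n]$ is \emph{unimodal} if, read once around the cycle starting from the value $1$, it increases up to $n$ and then decreases.

\begin{definition}
A \emph{tour} of a permutation of size $n$ is a listing $p_t=(x_t,y_t)$, $t\in\Z_n$, of its points such that $p_0=W$ and both $t\mapsto x_t$ and $t\mapsto y_t$ are unimodal.
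\end{definition}

The \emph{reverse} $(p_{-t})$ of a tour is a different tour of the same permutation, since $n\geq 3$.

\begin{lemma}\label{lem:tour}
A permutation is square if and only if it has a tour.
\end{lemma}

\begin{proof}
Given a tour, fix $t$ and let $s$ run through $t+1,\dots,t+n-1$. By unimodality, each of $x_s-x_t$ and $y_s-y_t$ changes sign at most once. So the points $p_s$ occupy at most three of the quadrants around $p_t$, and $p_t$ is a record.

Conversely, given a square permutation, list its minima (of both kinds) from left to right, and then its other points from right to left. The first list starts at $W$ and ends at $E$, so the abscissa is unimodal. The height decreases from $W$ to $S$ and increases from $S$ to $E$. The points from $E$ back to $W$, these two included, are all maxima, so their heights first increase and then decrease, where either phase may be empty. Thus the height, read from $S$, is unimodal too.
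\end{proof}

A permutation can have many tours: the identity has $2^{n-2}$. The following condition, illustrated in Fig.~\ref{fig:tour}, removes the ambiguity.

\begin{definition}
A tour is \emph{wide} if the four corners are distinct, the tour or its reverse visits them in the order $W,S,E,N$, and the arcs between consecutive corners, endpoints included, satisfy
\[
WS\subseteq\{x+y<n+1\},\quad SE\subseteq\{y<x\},\quad EN\subseteq\{x+y>n+1\},\quad NW\subseteq\{y>x\}.
\]
\end{definition}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.42]
\draw[gray] (.5,.5) rectangle (8.5,8.5);
\draw[gray,dashed] (.5,.5)--(8.5,8.5) (.5,8.5)--(8.5,.5);
\draw[thick] (1,4)--(2,2)--(4,1)--(6,3)--(8,5)--(7,7)--(5,8)--(3,6)--cycle;
\foreach \x/\y in {1/4,2/2,4/1,6/3,8/5,7/7,5/8,3/6} \fill (\x,\y) circle (.2);
\node at (-.3,4) {$W$}; \node at (4,-.2) {$S$};
\node at (9.2,5) {$E$}; \node at (5,9.2) {$N$};
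\end{tikzpicture}
\caption{A wide tour of $42618375$. Each diagonal separates two opposite arcs.}
\label{fig:tour}
\end{figure}

\begin{lemma}\label{lem:wide}
A permutation has at most two wide tours.
\end{lemma}

\begin{proof}
Take a wide tour with order $W,S,E,N$. Both coordinates are monotone along each arc. Hence $WS$ lies in the axis-parallel box spanned by $W$ and $S$, while $NW$ and $SE$ meet this box only at $W$ and $S$. The arc $EN$ lies in $\{x+y>n+1\}$. So $WS$ consists of the points of the permutation that are in the box and satisfy $x+y\le n+1$, read from left to right. By symmetry the permutation determines the other three arcs, and so it determines the tour up to reversal.
\end{proof}

\section{Constructing permutations from random tours}\label{sect:random}

\subsection{Tours and triangle waves}
The tours of all permutations of size $n$ are exactly the sequences
\[
p_t=\big(a(t),\,b(t-k)\big),\qquad a,b\text{ unimodal},\quad a(0)=b(0)=1,\quad 0\le k<n.
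\]
For $1<v<n$, let $\xi_v=1$ if $a$ takes the value $v$ while rising, and $\xi_v=-1$ otherwise. Each sequence of signs comes from exactly one $a$. Define $\eta$ from $b$ in the same way. Given $a$, choosing $k$ amounts to choosing $j=a(k)$, the column of $S$. So tours are in bijection with triples
\[
(\xi,\eta,j)\in\{\pm1\}^{n-2}\times\{\pm1\}^{n-2}\times[n].
\]
For $v\in[n]$, set
\[
\alpha(v)=\sum_{1<w<v}\xi_w,\qquad \beta(v)=\sum_{1<w<v}\eta_w,\qquad
\eps=\frac1n\max_{v\in[n]}\max\big(|\alpha(v)|,|\beta(v)|\big).
\]
Note that $\eps\ge1/n$, since $|\alpha(3)|=1$. Reversal flips all the signs and preserves $j$ and $\eps$. Call a tour \emph{positive} if $\xi_j=1$ or $j\in\{1,n\}$. Every tour is positive or has a positive reverse.

Suppose that $a(t)=v$ with $0<t<n$. If $a$ is rising at $t$, then $t-1$ is the number of $w$ with $1<w<v$ and $\xi_w=1$. If it is falling, then $n-t-1$ is the number of those with $\xi_w=-1$. Therefore
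\begin{equation}\label{eq:time}
2t=\begin{cases} v+\alpha(v)&\text{if $a$ is rising at $t$},\\ 2n-v+\alpha(v)&\text{if $a$ is falling at $t$}.\end{cases}
\end{equation}
Both lines hold for $v=n$. For $v=1$ they hold with an error of $1$, taking $t=0$ and $t=n$ respectively. The same formula relates $b$ and $\beta$.

Let $T(u)=2\operatorname{dist}(u,\Z)$ be the triangle wave, and for $z\in[0,1]$ define the $2$-Lipschitz closed curve
\[
\gamma_z(u)=\big(T(u),\,T(u-z/2)\big).
\]
At the times $0,\frac z2,\frac12,\frac{1+z}2$ it is at $(0,z)$, $(z,0)$, $(1,1-z)$, $(1-z,1)$. It is back at $(0,z)$ at time $1$, and it is linear between these times. So it traces a rectangle.

\begin{lemma}\label{lem:close}
For a positive tour and $z=j/n$, we have $\|p_t/n-\gamma_z(t/n)\|\le2\eps$ for all $t$. If moreover $9\eps<z<1-9\eps$, then the tour is wide, with order $W,S,E,N$.
\end{lemma}

\begin{proof}
By \eqref{eq:time}, if $a(t)=v$ then $t/n$ is within $\eps/2$ of $\frac v{2n}$ or of $1-\frac v{2n}$. At both points $T$ equals $v/n$, so $|a(t)/n-T(t/n)|\le\eps$. The same holds for $b$. Since the tour is positive, \eqref{eq:time} also gives $|k/n-z/2|\le\eps/2$. The first claim follows.

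The corners $W,S,E,N$ are visited at the times $0$, $k$, $a^{-1}(n)$, $k+b^{-1}(n)$. By \eqref{eq:time}, these times divided by $n$ are within $\eps$ of $0,\frac z2,\frac12,\frac{1+z}2$. If $9\eps<z<1-9\eps$, they are therefore strictly increasing and less than $n$. By the first claim, each arc, divided by $n$, lies within $4\eps$ of the corresponding side of the rectangle. On these sides we have, in order,
\[
x+y-1=-(1-z),\qquad y-x=-z,\qquad x+y-1=1-z,\qquad y-x=z.
\]
An error of at most $8\eps+1/n\le9\eps$ changes none of these signs, so the tour is wide.
\end{proof}

\subsection{From uniform tours to uniform square permutations}
In a uniform tour, the signs are independent and fair, and $\bm j$ is uniform on $[n]$ and independent of them. Doob's inequality states that a simple random walk with $m$ steps has expected maximal square at most $4m$. Hence $\E[\bm\eps^2]\le8/n$, and
\begin{equation}\label{eq:doob}
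\E[\bm\eps]\le3/\sqrt n.
\end{equation}

\begin{proposition}\label{prop:tv}
Let $\bm\sigma_n$ be uniform in $Sq(n)$, and let $\bm\tau_n$ be the permutation of a uniform tour of size $n$. Their laws are at total variation distance $O(n^{-1/2})$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tour}, $\bm\tau_n$ is square and there are at least $2|Sq(n)|$ tours. So Lemma~\ref{lem:wide} gives, for every $A\subseteq Sq(n)$,
\begin{equation}\label{eq:tv}
\P(\bm\tau_n\in A\text{ and the tour is wide})\le\frac{2|A|}{2|Sq(n)|}=\P(\bm\sigma_n\in A).
\end{equation}
The distance is thus at most the probability that the tour is not wide. By Lemma~\ref{lem:close} and the independence of $\bm j$ and $\bm\eps$, this is at most $18\,\E[\bm\eps]+1/n=O(n^{-1/2})$.
\end{proof}

\section{Global behavior}\label{sect:global}

The permuton $\mu_\sigma$ of a permutation $\sigma$ of size $n$ spreads mass $1/n$ uniformly over the \emph{cell} $[\frac{x-1}n,\frac xn]\times[\frac{y-1}n,\frac yn]$ of each point $(x,y)$ of $\sigma$. Weak convergence of permutons is metrized by $d_\square(\mu,\mu')=\sup_R|\mu(R)-\mu'(R)|$, where $R$ ranges over axis-parallel boxes \cite{HKMRS}.

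The measure $\mu^z$ of \cite{BS} is carried by the rectangle with vertices $(0,z)$, $(z,0)$, $(1,1-z)$, $(1-z,1)$. It gives each segment of a side half the length of its horizontal projection. The first coordinate of $\gamma_z$ moves at speed $2$, so $\mu^z$ is the law of $\gamma_z(\bm u)$ for $\bm u$ uniform on $(0,1)$. It is a permuton because $T(\bm u-c)$ is uniform for every $c$.

\begin{theorem}[{\cite[Theorem 4.4]{BS}}]\label{thm:main}
If $\bm\sigma_n$ is uniform in $Sq(n)$ and $\zz$ is uniform on $(0,1)$, then $\mu_{\bm\sigma_n}$ converges in distribution to $\mu^{\zz}$.
\end{theorem}

\begin{proof}
Build a uniform tour from $\bm j=\lceil n\zz\rceil$ and independent signs, and reverse it if it is not positive. Condition on $\zz$ and on the tour, and let $\bm u$ be uniform on $(0,1)$. A uniform point in the cell of $p_{\lceil n\bm u\rceil}$ has law $\mu_{\bm\tau_n}$, and $\gamma_{\zz}(\bm u)$ has law $\mu^{\zz}$. The distance between these two points is at most
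\[
\frac1n+2\bm\eps+\frac2n+\frac1n\le6\bm\eps,
\]
where the terms come from the cell, Lemma~\ref{lem:close}, the rounding of $\bm u$ and the rounding of $\zz$. Enlarging a box by $6\bm\eps$ on each side adds mass at most $24\bm\eps$ under any permuton. Hence $d_\square(\mu_{\bm\tau_n},\mu^{\zz})\le24\bm\eps$.

By Proposition~\ref{prop:tv}, we can couple $\bm\sigma_n$ so that it equals $\bm\tau_n$ outside an event of probability $O(n^{-1/2})$. Then \eqref{eq:doob} gives $\E[d_\square(\mu_{\bm\sigma_n},\mu^{\zz})]=O(n^{-1/2})$.
\end{proof}

\begin{remark}
The asymptotic enumeration is a by-product. The number $2|Sq(n)|$ lies between the number of wide tours and the number $n4^{n-2}$ of all tours, so $|Sq(n)|=n2^{2n-5}\big(1-O(n^{-1/2})\big)$.
\end{remark}

\section{Fluctuations}\label{sect:fluct}

\subsection{Statement of the result}
Let $\sigma\in Sq(n)$, $j=\sigma^{-1}(1)$ and $\ell=n-j$. Following \cite{BS}, we consider three families of points $(x,y)$ of $\sigma$, each with its own rotated coordinates $(r,h)$:
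\[
\begin{array}{lll}
\text{family}&\sqrt2\,r&\sqrt2\,h\\ \hline
DR:\text{ right-to-left minima}& x-j+y-1& y-x+j-1\\
DL:\text{ left-to-right minima with }y\le\ell+1\quad& j-x+y-1& j-x-y+1\\
UR:\text{ right-to-left maxima with }x\ge j& x-j+2\ell+1-y\quad& x+y-x^*-y^*
\end{array}
\]
Here $(x^*,y^*)$ is the leftmost point of $UR$. List a family as $(r_i,h_i)_{i=0}^m$ with $r_i$ increasing, and let $F:[0,1]\to\R$ interpolate linearly between the points $(r_i/r_m,h_i/\sqrt m)$. We set $F=0$ wherever this does not define it, for instance to the left of the first point of $UR$.

\begin{theorem}\label{thm:fluct}
Let $j=j_n\ge n/2$ satisfy $(n-j)/\sqrt n\to\infty$, and let $\bm\sigma_n$ be uniform in $Sq(n)$ conditioned on $\bm\sigma_n^{-1}(1)=j$. Then, for the uniform topology,
\[
\big(\bm F^{DR},\bm F^{DL},\bm F^{UR}\big)\stackrel{d}{\longrightarrow}\big(\bm B_1+\bm B_2,\ \bm B_3+\bm B_1,\ \bm B_4+\bm B_2\big),
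\]
where $\bm B_1,\dots,\bm B_4$ are independent standard Brownian motions on $[0,1]$.
\end{theorem}

The case $n/2+10n^{0.6}<j\le n-n^{0.9}$ is \cite[Theorem 5.1]{BS}.

\subsection{The proof}
We write $o_p(1)$ for terms that tend to $0$ in probability, uniformly in $i$ and $u$.

\begin{proof}[Proof of Theorem~\ref{thm:fluct}]
Take a uniform tour with the given $j$. By \eqref{eq:doob}, $n\bm\eps/\ell=o_p(1)$, so the tour is wide with probability tending to $1$. The count \eqref{eq:tv} applies unchanged to permutations and tours with a fixed $j$. After reversal we may therefore work with the tour in which $\xi_j=1$ and all other signs are independent and fair, and ignore the event that the hypothesis $9\bm\eps<j/n<1-9\bm\eps$ fails.

\emph{The arcs are the record sets.} A left-to-right minimum $(x,y)$ lies in the box spanned by $W$ and $S$. It has $x+y\le n+1$, because the $x-1$ points to its left are all higher. So it belongs to $WS$, by the proof of Lemma~\ref{lem:wide}. Conversely, each point of $WS$ has a left-to-right minimum weakly to its south-west, and the two coincide because $WS$ is decreasing. By symmetry, $SE$ and $EN$ are the sets of right-to-left minima and maxima.

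\emph{Positions.} Use Lemma~\ref{lem:close}, the corner times in its proof, and $\ell\le j$. They show that each family has $m=\ell/2+O(n\bm\eps)$, and that the $i$-th points of $DR$, $DL$ and $UR$ are within $O(n\bm\eps)$ of
\begin{equation}\label{eq:pos}
(j+2i,\,2i),\qquad(j-2i,\,2i),\qquad(j+2i,\,2\ell-2i).
\end{equation}
In all three cases $\sqrt2\,r_i=4i+O(n\bm\eps)$. Thus $r_i/r_m=2i/\ell+o_p(1)$ and $2m/\ell=1+o_p(1)$.

\emph{Heights.} Let $p_t=(x,y)$ and $G(x,y)=\alpha(x)-\alpha(j)-\beta(y)$. Apply \eqref{eq:time} to $a(t)=x$, $a(k)=j$ and $b(t-k)=y$, and eliminate $t$ and $k$. Up to $O(1)$, we find that $G(x,y)$ equals
\[
y-x+j\ \text{ on }SE,\qquad j-x-y\ \text{ on }WS,\qquad x+y+j-2n\ \text{ on }EN.
\]
So, up to $O(1)$, $\sqrt2\,h$ equals $G(x,y)$ on $DR$ and $DL$, and $G(x,y)-G(x^*,y^*)$ on $UR$.

\emph{The limit.} Prolong the walks $\alpha$ and $\beta$ in both directions by independent fair steps, and interpolate them linearly. By Donsker's theorem,
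\[
\bm f(u)=\frac{\alpha(j+u\ell)-\alpha(j)}{\sqrt\ell}\qquad\text{and}\qquad \bm g(u)=-\frac{\beta(u\ell)}{\sqrt\ell}
\]
converge in distribution, uniformly on compact sets, to independent two-sided Brownian motions. By tightness, changing a bounded argument by $o_p(1)$ changes $\bm f$ and $\bm g$ by $o_p(1)$. With \eqref{eq:pos}, this gives
\begin{align*}
\bm F^{DR}(u)&=\bm f(u)+\bm g(u)+o_p(1),\\
\bm F^{DL}(u)&=\bm f(-u)+\bm g(u)+o_p(1),\\
\bm F^{UR}(u)&=\bm f(u)+\bm g(2-u)-\bm g(2)+o_p(1).
\end{align*}
These hold first at the nodes $u=r_i/r_m$, and then on all of $[0,1]$ because the nodes have mesh $o_p(1)$. On $[0,1]$, the processes $\bm g(u)$, $\bm f(u)$, $\bm f(-u)$ and $\bm g(2-u)-\bm g(2)$ converge jointly to $\bm B_1,\bm B_2,\bm B_3,\bm B_4$, by independence of Brownian increments.
\end{proof}

\section{Local behavior}\label{sect:local}

We use the local topology of \cite{Local}. A permutation $\sigma$ of size $n$ with a root $i\in[n]$ defines a total order on the integers of $[1-i,n-i]$, in which $s$ precedes $s'$ if $\sigma(i+s)<\sigma(i+s')$. A sequence of total orders on integer intervals containing $0$ converges if, for each $h$, its restrictions to $[-h,h]$ are eventually constant. Let $\nu_\sigma$ be the law of the order defined by $\sigma$ and a uniform root.

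Given $z,v\in[0,1]$ and a labeling of the integers as \emph{low} or \emph{high}, define an order $\preccurlyeq_{z,v}$ on $\Z$ as follows:
\begin{itemize}
\item all low integers precede all high integers;
\item the low integers are in increasing order if $v>z$, and in decreasing order otherwise;
\item the high integers are in increasing order if $v<1-z$, and in decreasing order otherwise.
\end{itemize}
Let $\nu^z$ be the law of this order when $v$ is uniform, the labels are fair, and all are independent.

\begin{theorem}[{\cite[Theorem 6.4]{BS}}]\label{thm:local}
If $\bm\sigma_n$ is uniform in $Sq(n)$ and $\zz$ is uniform on $(0,1)$, then $\nu_{\bm\sigma_n}$ converges in distribution to $\nu^{\zz}$ (quenched convergence). Consequently $\E[\nu_{\bm\sigma_n}]\to\E[\nu^{\zz}]$ weakly (annealed convergence), and under $\E[\nu^{\zz}]$ the four choices of directions are equally likely.
\end{theorem}

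\begin{proof}
By Proposition~\ref{prop:tv}, we may replace $\bm\sigma_n$ by $\bm\tau_n$, built from a positive tour as in the proof of Theorem~\ref{thm:main}. Condition on $\zz=z\in(0,1)$ and fix $h$. It suffices to show that the proportion of roots inducing a given order on $[-h,h]$ converges in probability to the $\nu^z$-probability of that order.

Fix a small $\delta>0$, and discard the roots $i$ for which $v=i/n$ is within $\delta$ of $\{0,z,1-z,1\}$. At abscissa $v$, the lower and upper boundaries of the rectangle are at vertical distance $2\min(v,1-v,z,1-z)$, which is now bounded away from $0$. By Lemma~\ref{lem:close} and \eqref{eq:doob}, with probability tending to $1$ the following hold for all remaining roots at once. In the window of columns $[i-h,i+h]$, the points with sign $\xi=1$ are below those with sign $\xi=-1$. The former lie on $SE$ if $v>z$, and on $WS$ otherwise. The latter lie on $NW$ if $v<1-z$, and on $EN$ otherwise. So the order on $[-h,h]$ is the restriction of $\preccurlyeq_{z,v}$, with $s$ labeled low exactly when $\xi_{i+s}=1$.

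The remaining roots form at most three intervals, on each of which the two directions are constant. In each interval, the proportion of windows showing a given word of signs tends to $2^{-2h-1}$ in probability, by Chebyshev's inequality and the independence of disjoint windows. Letting $\delta\to0$ proves the quenched convergence. The annealed convergence follows by taking expectations, and the lines $v=z$ and $v=1-z$ cut $[0,1]^2$ into four parts of equal area.
\end{proof}

\end{document}
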